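# When is convolution an open map?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that convolution on $\ell^1(G)$ is an open map if and only if $G$ is finite and abelian. This settles a question of Kania and Maślany. We then show that the answer for locally compact groups is different. For groups with small invariant neighbourhoods, which include all discrete, compact and abelian groups, convolution on $L^1(G)$ is open exactly when $G$ is profinite and abelian. For connected linear Lie groups, it is open exactly when $G$ has no non-trivial finite-dimensional unitary representation. Thus convolution is open for $\mathbb Z_p$ and $\mathrm{SL}_2(\mathbb R)$, but not for $\mathbb T$.

## 1. Introduction

A complex Banach algebra $A$ has *open multiplication* if $(a,b)\mapsto ab$ is an open map $A\times A\to A$. Kania and Maślany [KM] asked whether $\ell^1(G)$ has open multiplication for some infinite group $G$. The following results were known.

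- Draga and Kania [DK] showed that it does not if $G$ is abelian and $\dim\widehat G\ge2$.
- Kania and Maślany [KM] showed that multiplication is not *uniformly* open if $G$ is abelian of unbounded exponent.
- Flores [F] showed that multiplication is not open if $G$ is non-abelian or has an element of infinite order.

This leaves all infinite torsion abelian groups. For $\bigoplus_{\mathbb N}\mathbb Z/2$, even uniform openness had not been excluded. These algebras are commutative and have totally disconnected spectrum, so the obstructions to openness in [DK, F] do not apply.

**Theorem A.** *For a group $G$, the algebra $\ell^1(G)$ has open multiplication if and only if $G$ is finite and abelian. The same holds for the measure algebra $M(G)$ of a locally compact group $G$.*

A locally compact group is a *SIN group* if its identity has a base of conjugation-invariant neighbourhoods. Discrete, compact and abelian groups are SIN groups.

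**Theorem B.** *For a SIN group $G$, the algebra $L^1(G)$ has open multiplication if and only if $G$ is profinite and abelian.*

Outside this class, neither compactness nor commutativity is necessary.

**Theorem C.** *Let $G$ be a connected Lie group whose Levi subgroups have finite centre, for example any connected linear Lie group. Then $L^1(G)$ has open multiplication if and only if every continuous finite-dimensional unitary representation of $G$ is trivial.*

For instance, convolution is open for $\mathrm{SL}_n(\mathbb R)$ and $\mathrm{SL}_n(\mathbb R)\ltimes\mathbb R^n$ when $n\ge2$. We do not classify all locally compact groups; the universal cover of $\mathrm{SL}_2(\mathbb R)$ is one case left undecided.

**Method.** In the abelian case we construct a series $f=\sum\tau_kw_k$ in the Fourier algebra and show that multiplication is not open at $(f,f)$. Suppose $F_1F_2=f^2$. At suitable zeros of $f$, the $k$-th term of the series forces $\max(|F_1|,|F_2|)$ to avoid an interval, and consecutive intervals overlap. So factors close to $f$ must be extremely small at these zeros. A small perturbation of $f^2$ then makes factorization impossible. Sections 2 and 3 carry this out and, together with [F], already answer the question of Kania and Maślany.

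The analytic structure carried by Riesz products is classical, and series over independent scales are familiar from Malliavin's theorem on spectral synthesis (see [R]). Lemma 4.1 is a form of the approximate continuity used by Green and Konyagin [GK] and Sanders [S]. Lemma 5.1 adapts an argument of Flores. The positive half of Theorem C uses the conjugation trick behind Mautner's lemma.

We use repeatedly that open multiplication passes to quotients [DK, Lemma 3.1], and that $L^1(G/N)$ is a quotient of $L^1(G)$ for a closed normal subgroup $N$.

## 2. A gap lemma

Let $\Gamma$ be an abelian group, and let $K$ be the compact group of all its characters. Write $B(\Gamma)$ for the algebra of functions
$$F(x)=\int_K\chi(x)\,d\mu(\chi),\qquad \mu\in M(K),$$
with norm $\|F\|=\|\mu\|$. If $\Gamma$ is the dual of a locally compact abelian group $G$, the Fourier algebra $A(\Gamma)\cong L^1(G)$ embeds contractively in $B(\Gamma)$.

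For a finitely supported probability measure $\beta$ on $\Gamma$, put $F^\beta(x)=\mathbb E_{y\sim\beta}F(x+y)$. Call $\beta$ *$\varepsilon$-flat for $F$* if
$$\mathbb E_{y\sim\beta}\,|F(x+y)-F^\beta(x)|\le\varepsilon\qquad\text{for every }x\in\Gamma .$$
If this holds, the triangle inequality gives three facts.

- **(F1)** $\beta$ is $\varepsilon$-flat for every average $F^\gamma$.
- **(F2)** If $\gamma$ is $\varepsilon'$-flat for $F$, then $\beta*\gamma$ is $(\varepsilon+\varepsilon')$-flat for $F$.
- **(F3)** If $|F'|\le1$, then $|(FF')^\beta-F^\beta F'^\beta|\le\varepsilon$.

Let $a=(a_1,\dots,a_N)$ be a sequence in $\Gamma$. Let $W_j(a)$ be the set of sums
$$a_{i_1}-a_{i_2}+\dots+a_{i_{2j-1}}-a_{i_{2j}}$$
with $2j$ distinct indices, and let $W_0(a)=\{0\}$.

Call $\beta$ *$\varepsilon$-good for $(a;F_1,\dots,F_r)$* if it is $\varepsilon$-flat for each $F_l$ and is the law of $a_i-a_{i'}$, where $i,i'$ are independent and uniform in some set $I\subset\{1,\dots,N\}$ with $|I|\ge1/\varepsilon$. In that case $\widehat\beta(\chi)=\mathbb E_{y\sim\beta}\chi(y)$ lies in $[0,1]$. Counting coincidences of indices gives
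$$\beta(W_1(a))\ge1-\varepsilon,\qquad \beta^{*j}(W_j(a))\ge1-2j^2\varepsilon. \tag{2.1}$$

**Lemma 2.1.** *For all $r$ and $\varepsilon>0$ there is $N=N(r,\varepsilon)$ with the following property. For every $\Gamma$, every $a\in\Gamma^N$ and all $F_1,\dots,F_r$ in the unit ball of $B(\Gamma)$, an $\varepsilon$-good measure exists.*

*Proof.* Let $\mu_l$ represent $F_l$, and put $\lambda=r^{-1}\sum|\mu_l|$. The functions $v_i(\chi)=\chi(a_i)$ lie in the unit ball of $L^2(\lambda)$. Fix $n$. By Ramsey's theorem, if $N$ is large in terms of $n$, there is an $n$-element set $I$ such that the numbers $\operatorname{Re}\langle v_i,v_{i'}\rangle$, for $i\ne i'$ in $I$, lie in one subinterval of $[-1,1]$ of length $1/n$.

For real $(t_i)_{i\in I}$ with sum zero, subtracting a constant from the Gram matrix gives
$$\Big\|\sum t_iv_i\Big\|_2^2\le2\sum t_i^2+\frac1n\Big(\sum|t_i|\Big)^2\le3\sum t_i^2 .$$
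Hence $\|\sum t_iv_i\|_2\le3\|t\|_2$ for complex $t_i$ with sum zero.

Let $\alpha$ be the law of $a_i$ for $i$ uniform in $I$. Fix $x$ and $l$, and put $d_i=F_l(x+a_i)-F_l^\alpha(x)$. Then $\sum d_i=0$, so
$$\|d\|_2^2=\int\chi(x)\sum_i\overline{d_i}\,v_i(\chi)\,d\mu_l(\chi)\le3r\|d\|_2 .$$
Thus $\alpha$ is $3rn^{-1/2}$-flat for $F_l$. The same argument with $\overline{v_i}$ applies to the reflection $\tilde\alpha$ of $\alpha$. By (F2), $\alpha*\tilde\alpha$ is $\varepsilon$-good when $n$ is large. ∎

Put
$$w(z)=4^{-z}-4\cdot16^{-z}.$$
This function is bounded on $\operatorname{Re}z>0$. It satisfies $w(1)=0$, $w'(1)=\frac14\log4>\frac13$, and $|w(j)|\le1$ for integers $j\ge1$.

Whenever a pair $F_1,F_2$ is given, we write
$$m=\max(|F_1|,|F_2|),\qquad m_\beta=\max(|F_1^\beta|,|F_2^\beta|).$$
If $\beta$ is $\varepsilon$-flat for both functions, then
$$\mathbb E_{y\sim\beta}\,|m(x+y)-m_\beta(x)|\le2\varepsilon\qquad(x\in\Gamma). \tag{2.2}$$

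**Lemma 2.2 (gap lemma).** *For $0<\tau\le1$ and $\eta>0$ there is $\delta=\delta(\tau,\eta)>0$ with the following property. Let $F_1,F_2$ lie in the unit ball of $B(\Gamma)$, and let $\beta$ be $\delta$-good for $(a;F_1,F_2)$. Let $x\in\Gamma$ and $\sigma\in\{0,1\}$, and suppose that*
$$\big|(F_1F_2)(x+y)-\tau^2\big(w(j)^2+\sigma w(j)\big)\big|\le\delta\qquad(j\ge1,\ y\in W_j(a)).$$
*If $m_\beta(x)\le\tau^2/10$, then $\sigma=0$ and $m_\beta(x)<\eta$.*

*Proof.* Let $\mu_l$ represent $F_l$. With the convention $0^z=0$, the functions
$$\varphi_l(z)=\int_K\chi(x)\,\widehat\beta(\chi)^z\,d\mu_l(\chi)$$
are holomorphic and bounded by $1$ on $\operatorname{Re}z>0$. At positive integers, $\varphi_l(j)=F_l^{\beta^{*j}}(x)$. By (F2), (F3) and (2.1),
$$\big|\varphi_1(j)\varphi_2(j)-\tau^2(w(j)^2+\sigma w(j))\big|\le(j+1+6j^2)\delta .$$

Suppose there are counterexamples with $\delta\to0$. We may assume they have the same $\sigma$. By Montel's theorem we may pass to locally uniform limits, again called $\varphi_1,\varphi_2$. A bounded holomorphic function on the half-plane that vanishes at all positive integers is zero, by the Blaschke condition. Therefore
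$$\varphi_1\varphi_2=\tau^2(w^2+\sigma w),\qquad |\varphi_1(1)|,\,|\varphi_2(1)|\le\tau^2/10 .$$
By Cauchy's estimates, all Taylor coefficients of $\varphi_1,\varphi_2$ at $1$ have modulus at most $1$.

If $\sigma=1$, differentiating at $1$ gives $\tau^2w'(1)\le\tau^2/5$, which is false.

If $\sigma=0$, the counterexamples have $m_\beta(x)\ge\eta$, so we may assume $\varphi_1(1)\ne0$. The coefficient of $(z-1)^2$ in $\varphi_2=\tau^2w^2/\varphi_1$ is then $\tau^2w'(1)^2/\varphi_1(1)$. Its modulus exceeds $10/9$, again a contradiction. ∎

We now fix parameters for Sections 3 and 4. Put $\tau_1=1/100$ and
$$\theta_k=\frac{\tau_k^2}{10},\qquad \tau_{k+1}=\frac{\min\{\tau_k,\ \delta(\tau_k,\theta_k/2)\}}{100},\qquad \delta_k=\min\Big\{\delta\big(\tau_k,\tfrac{\theta_k}2\big),\ \delta\big(\tau_k,\tfrac{\theta_{k+1}}8\big)\Big\}. \tag{2.3}$$

## 3. Non-compact abelian groups

Let $G$ be a non-compact locally compact abelian group. Its dual $\Gamma$ is then not discrete.

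A finite sequence of non-zero elements $a_i\in\Gamma$ is *dissociate* if distinct tuples $(e_i)$ with $e_i\in\{0,a_i,-a_i\}$ have distinct sums. Elements of order two are allowed. Let $E$ be the set of these sums. The sequence remains dissociate if we append any $a\ne0$ with $a,2a\notin(E-E)\setminus\{0\}$. In particular, we may append any sufficiently small non-zero element.

**Lemma 3.1.** *Let $a^1,\dots,a^k$ be finite sequences whose concatenation is dissociate. There are $v\in A(\Gamma)$ with $\|v\|\le4^{k+1}$ and an open neighbourhood $O$ of $0$ such that, for $y_l\in W_{j_l}(a^l)$ and $u\in O$,*
$$v(y_1+\dots+y_k+u)=\begin{cases}4^{\,k-1-(j_1+\dots+j_{k-1})}\,w(j_k),&j_k\ge1,\\ 0,&j_k=0.\end{cases}$$

*Proof.* Let $(a_i)$ be the concatenation. For $s_i\in[0,\frac12]$, form the Riesz product on $G$,
$$R=\prod_i\Big(1+s_i\sum_{e\in\{a_i,-a_i\}}\langle e,\cdot\rangle\Big)=\sum_{x\in E}r(x)\langle x,\cdot\rangle .$$
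Then $R\ge0$ and $r(\sum e_i)=\prod_{e_i\ne0}s_i$.

Choose a compact neighbourhood $V$ of $0$ and an open set $V'\supset V$ with $|V'|\le4|V|$, so small that the sets $x+V'-V'$ for $x\in E$ are disjoint. The function $\kappa=|V|^{-1}1_{V'}*1_{-V}$ equals $1$ near $0$. So $\sum_xr(x)\kappa(\cdot-x)$ equals $r(x)$ near each $x\in E$.

This sum is the Fourier transform of $RP\overline Q/|V|$, where $P,Q\in L^2(G)$ have transforms $1_{V'},1_V$. By Plancherel's theorem and disjointness, $\int R|P|^2=|V'|$ and $\int R|Q|^2=|V|$. By Cauchy–Schwarz, the sum has $A(\Gamma)$-norm at most $2$.

Call this sum $v_s$ when $s_i=\frac12$ on the first $k-1$ blocks and $s_i=s$ on the last. Take $v=4^{k-1}(v_{1/2}-4v_{1/4}+3v_0)$. ∎

**Proposition 3.2.** *If $G$ is a non-compact locally compact abelian group, then $L^1(G)$ does not have open multiplication.*

*Proof.* Put $\varepsilon_k=\min\{\delta_k,2^{-k}\theta_{k+1}/10\}$. Inductively choose blocks $a^k$ of length $N(2,\varepsilon_k)$, keeping the concatenation dissociate. Let $w_k$ and $O_k$ be given by Lemma 3.1 for $a^1,\dots,a^k$. By taking $a^{k+1}$ small and shrinking $O_{k+1}$, we arrange that
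$$W_j(a^{k+1})+O_{k+1}\subset O_k\qquad(j\ge0).$$
Put $f=\sum_k\tau_kw_k\in A(\Gamma)$. Then $\|f\|\le1/6$ and $\|\tau_L^2w_L\|\to0$. It suffices to show that, for each $L$, there are no $F_1,F_2\in A(\Gamma)$ with
$$F_1F_2=f^2+\tau_L^2w_L,\qquad \|F_1-f\|,\ \|F_2-f\|\le\theta_1/4 .$$

Suppose there are. Both have norm at most $1$. For $k\le L$, let $\beta_k$ be $\varepsilon_k$-good for $(a^k;F_1,F_2)$. Choose $y_k\sim\beta_k$ independently, and put $y=\sum_{k\le L}y_k$ and $x_k=y-y_k$. Consider the conditions
$$y_k\in W_1(a^k),\qquad |m(y)-m_{\beta_k}(x_k)|\le\theta_{k+1}/4\qquad(k\le L). \tag{3.1}$$
By (2.1), (2.2) and Markov's inequality, they fail with probability at most $\sum_k(\varepsilon_k+8\varepsilon_k/\theta_{k+1})<1$. Fix an outcome satisfying (3.1).

Let $k\le L$, $j\ge1$ and $y'\in W_j(a^k)$. By Lemma 3.1, $w_k(x_k+y')=w(j)$. For $l\ne k$ we have $w_l(x_k+y')=0$: if $l\le L$ this is because $w(1)=0$, and if $l>L$ it is the case $j_l=0$. Hence $f(y)=0$, and
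$$(F_1F_2)(x_k+y')=\begin{cases}\tau_k^2w(j)^2,&k<L,\\ \tau_L^2\big(w(j)^2+w(j)\big),&k=L.\end{cases}$$

We claim that $m(y)\le\theta_k/2$ for all $k\le L$. For $k=1$ this follows from $f(y)=0$. If it holds for some $k<L$, then (3.1) gives $m_{\beta_k}(x_k)\le\theta_k$. Lemma 2.2 improves this to $m_{\beta_k}(x_k)<\theta_{k+1}/8$, and (3.1) gives $m(y)\le\theta_{k+1}/2$. This proves the claim.

For $k=L$ we obtain $m_{\beta_L}(x_L)\le\theta_L$. This contradicts Lemma 2.2 with $\sigma=1$. ∎

## 4. The circle

The dual of $\mathbb T$ has no small elements, so we must place the scales further and further out in $\mathbb Z$. The next lemma lets us travel from one scale to the next.

**Lemma 4.1.** *For all $r$ and $\varepsilon>0$ there is an integer $H=H(r,\varepsilon)$ with the following property. For $F_1,\dots,F_r$ in the unit ball of $B(\mathbb Z)$, there is an unbounded sequence of positive integers $n_0,n_1,\dots$ such that, for all $i$ and $p$,*
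$$n_0\le H,\qquad |n_{p+1}-n_p|\le H,\qquad |F_i(n_{p+1})-F_i(n_p)|\le\varepsilon .$$

*Proof.* Choose an integer $j$ and $0<\delta<\frac12$ with $1/j+(4+2j)r\delta\le\varepsilon$. Let $N=N(r,\delta)$, and let $\beta$ be $\delta$-good for $a=(1,\dots,N)$ and the $F_i$. Put $\gamma=\beta^{*j}$ and $\Phi_i=F_i^\gamma$. Since $t^j(1-t)\le1/j$ on $[0,1]$, we have $|\Phi_i^\beta-\Phi_i|\le1/j$.

By symmetry, $\beta(\{1,\dots,N\})\ge\frac14$. By (F1), for each $x$ there is therefore $y\in\{1,\dots,N\}$ with $\sum_i|\Phi_i(x+y)-\Phi_i^\beta(x)|\le4r\delta$. Starting from $x_0=jN+1$, we obtain $x_0<x_1<\cdots$, with steps at most $N$, such that
$$|\Phi_i(x_{p+1})-\Phi_i(x_p)|\le1/j+4r\delta .$$
Since $\gamma$ is $j\delta$-flat, there is $n_p$ with $|n_p-x_p|\le jN$ and $\sum_i|F_i(n_p)-\Phi_i(x_p)|\le jr\delta$. Take $H=(2j+1)N$. ∎

**Proposition 4.2.** *The algebra $L^1(\mathbb T)\cong A(\mathbb Z)$ does not have open multiplication.*

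*Proof.* **Construction.** Start with $q_0=1$ and $D_0=0$. At stage $k$, put
$$r_k=2D_{k-1}+1,\quad \varepsilon_k=\min\Big\{\delta_k,\frac{\theta_{k+1}}{32r_k}\Big\},\quad N_k=N(2,\varepsilon_k),\quad H_k=H(2r_k,\theta_k/2).$$
Choose rationals $a_1,\dots,a_{N_k}\in(0,1)$ that are dissociate in $\mathbb R/\mathbb Z$. Let $v\in A(\mathbb R/\mathbb Z)$ be given by Lemma 3.1 for this single block.

Choose a large multiple $q_k$ of $q_{k-1}$ such that all $b^k_i=q_ka_i$ lie in $q_{k-1}\mathbb Z$. Put $w_k(x)=v(x/q_k)$. This function is $q_k$-periodic and has norm at most $16$ in $B(\mathbb Z)$. If $q_k$ is large enough, then
$$w_k(u)=0,\qquad w_k(u+y)=w(j)\qquad\big(|u|\le D_{k-1},\ j\ge1,\ y\in W_j(b^k)\big). \tag{4.1}$$
Every such $y$ lies in $q_{k-1}\mathbb Z$ and satisfies $|y|\le N_kq_k$. Complete the stage by setting
$$D_k=D_{k-1}+(H_k+N_k)q_k .$$

Choose de la Vallée Poussin trapezoids $\rho_k\in A(\mathbb Z)$ with $\|\rho_k\|\le2$ and $\rho_k=1$ on $[-D_{k+1},D_{k+1}]$. Put $f=\sum_k\tau_k\rho_kw_k\in A(\mathbb Z)$, so that $\|f\|\le1/3$. As before, it suffices to derive a contradiction, for each $L$, from
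$$F_1F_2=f^2+\tau_L^2\rho_Lw_L,\qquad \|F_1-f\|,\ \|F_2-f\|\le\theta_1/4 .$$

**The inductive statement.** Let $U_0=\{0\}$ and
$$U_k=\{u\in\mathbb Z:\ |u|\le D_k,\ w_1(u)=\dots=w_k(u)=0\},$$
$$T_k=\{y+q_kn:\ y\in W_1(b^k),\ 1\le n\le H_k\}\subset q_{k-1}\mathbb Z\cap\big(0,(H_k+1)q_k\big).$$
We prove the following for all $k\le L$.

$(P_k)$ *For each $t\in T_k$ there is $u\in U_{k-1}$ with $m(t+u)\le\theta_k/4$.*

By (4.1), $f$ vanishes on $T_1$. This gives $(P_1)$.

**A starting point.** Assume $(P_k)$ for some $k\le L$. Let $\beta$ be $\varepsilon_k$-good for $(b^k;F_1,F_2)$. Apply Lemma 4.1, with tolerance $\theta_k/2$, to the $2r_k$ functions
$$n\mapsto F_i^\beta(u+q_kn)\qquad(i=1,2,\ |u|\le D_{k-1}),$$
and let $(n_p)$ be the resulting sequence.

We have $\beta(W_1(b^k))\ge\frac12$ and $|U_{k-1}|\le r_k$. By $(P_k)$, some $u\in U_{k-1}$ therefore satisfies $m(u+q_kn_0+y)\le\theta_k/4$ with probability at least $1/(2r_k)$ for $y\sim\beta$. Fix this $u$ and put $x_p=u+q_kn_p$. By (2.2),
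$$m_\beta(x_0)\le\theta_k/4+4r_k\varepsilon_k\le\theta_k/2. \tag{4.2}$$
For $l<k$, the function $w_l$ vanishes on $u+q_{k-1}\mathbb Z$. This coset contains all the points $x_p+y$ with $y\in W_j(b^k)$.

**Moving to the next scale.** Suppose $k<L$, and let $t\in T_{k+1}$. Let $s$ be the first index with $q_kn_s\ge t$. Then $0\le q_kn_s-t\le H_kq_k$.

Consider $z=x_p+y$ with $p\le s$, $j\ge1$ and $y\in W_j(b^k)$. We have $|z|\le t+D_k\le D_{k+1}$. So $\rho_k(z)=\rho_{k+1}(z)=1$, and $w_l(z)=0$ for $l\ge k+2$. Thus $f(z)=\tau_kw(j)+\tau_{k+1}w_{k+1}(z)$, and
$$|(F_1F_2)(z)-\tau_k^2w(j)^2|\le100\tau_{k+1}\le\delta(\tau_k,\theta_k/2). \tag{4.3}$$
The left side of (4.3) is zero whenever $w_{k+1}(z)=0$.

By Lemma 2.2, for $p\le s$ the inequality $m_\beta(x_p)\le\theta_k$ implies $m_\beta(x_p)<\theta_k/2$. Consecutive values $m_\beta(x_p)$ differ by at most $\theta_k/2$. Starting from (4.2), we conclude that $m_\beta(x_s)\le\theta_k/2$.

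For $p=s$ we have $|z-t|\le D_k$, so $w_{k+1}(z)=w(1)=0$ by (4.1) and periodicity. The error in (4.3) then vanishes, and Lemma 2.2 gives the stronger bound $m_\beta(x_s)<\theta_{k+1}/8$. By (2.2), some $y\in W_1(b^k)$ satisfies
$$m(x_s+y)\le\theta_{k+1}/8+4\varepsilon_k\le\theta_{k+1}/4 .$$
The integer $u'=x_s+y-t$ satisfies $|u'|\le D_k$, $u'\equiv u\pmod{q_{k-1}}$ and $u'\equiv u+y\pmod{q_k}$. Hence $u'\in U_k$. This proves $(P_{k+1})$.

**The contradiction.** We now have (4.2) for $k=L$. For $j\ge1$ and $y\in W_j(b^L)$, the point $x_0+y$ lies in $[-D_L,D_L]$, where every $w_l$ with $l>L$ vanishes. Thus $(F_1F_2)(x_0+y)=\tau_L^2(w(j)^2+w(j))$. This contradicts Lemma 2.2 with $\sigma=1$. ∎

## 5. Proofs of Theorems A and B

From now on we write convolution as juxtaposition.

**Lemma 5.1.** *If $G$ is a non-abelian SIN group, then $L^1(G)$ does not have open multiplication.*

*Proof.* We first recall Flores's construction [F] of discrete measures with $\mu\nu=0\ne\nu\mu$. Take non-commuting $x,h\in G$. The subgroup $R=\{(i,j):x^ihx^j=h\}$ of $\mathbb Z^2$ does not contain $(1,-1)$. So there are unimodular numbers $z_1\ne z_2$ with $z_1^iz_2^j=1$ on $R$. Choose $\varphi,\psi\in A(\mathbb T)$ with $\varphi\psi=0$ and $\psi(z_1)=\varphi(z_2)=1$. Put $\mu=\varphi(\delta_x)$ and $\nu=\psi(\delta_x)\delta_h$. Then $\mu\nu=0$, while the well-defined function $x^ihx^j\mapsto z_1^iz_2^j$ has integral $1$ against $\nu\mu$.

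Let $p$ run through an approximate identity of probability densities, and put $a=p\mu$ and $b=\nu p$. Then $ab=0$. In the left regular representation $\nu pp\mu\to\nu\mu$ strongly, so we can fix $p$ with $ba\ne0$.

The von Neumann algebra of a SIN group is finite [D, 13.10.5]. Cutting by the support of a suitable normal trace gives a contractive homomorphism $\pi$ from $L^1(G)$ into a von Neumann algebra $\mathcal M$ with a faithful normal tracial state, such that $\pi(ba)\ne0$. There are probability densities $p_n$ with $\|\pi(p_n)-1\|_2\to0$.

Suppose multiplication is open at $(a,b)$, and let $\varepsilon>0$. There is $c\in(0,\varepsilon)$ such that, for every $n$, we can write $cp_n=a_nb_n$ with $\|a_n-a\|,\|b_n-b\|<\varepsilon$. In a tracial ultrapower of $\mathcal M$, the elements $X=[\pi(a_n)]$ and $Y=[\pi(b_n)]$ satisfy $XY=c1$. The ultrapower is finite, so $YX=c1$. Hence
$$\|\pi(ba)\|\le\varepsilon+\varepsilon(\|a\|+\|b\|+\varepsilon).$$
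Letting $\varepsilon\to0$ gives a contradiction. ∎

**Lemma 5.2.** *If $G$ is profinite and abelian, then $A=L^1(G)$ has open multiplication.*

*Proof.* Let $a,b\in A$ and $\varepsilon>0$. The normalized indicators of open subgroups form an approximate identity of idempotents of norm $1$. Choose one, $e$, with $\|a-ea\|,\|b-eb\|<\varepsilon$.

The algebra $eA$ is isomorphic to some $\mathbb C^n$, so it has open multiplication. If $h$ is close enough to $ab$, then $eh=a_1b_1$ with $a_1,b_1\in eA$ within $\varepsilon$ of $ea,eb$. We may also assume $\|h-eh\|<\varepsilon^2$, because $ab-eab=(a-ea)(b-eb)$.

By Cohen's factorization theorem [HR, 32.22], $h-eh=uv$ with $\|u\|\le1$ and $\|v\|<\varepsilon^2$. Put $a_2=\varepsilon(u-eu)$ and $b_2=\varepsilon^{-1}(v-ev)$. Then $h=(a_1+a_2)(b_1+b_2)$, and the factors are within $4\varepsilon$ of $a$ and $b$. ∎

*Proof of Theorem B.* Sufficiency is Lemma 5.2. Conversely, suppose multiplication is open. Then $G$ is abelian by Lemma 5.1 and compact by Proposition 3.2. If $G$ were not profinite, it would have a character of infinite order, and hence the quotient $\mathbb T$. Proposition 4.2 excludes this. ∎

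*Proof of Theorem A.* A discrete profinite group is finite, so Theorem B gives the first assertion. The continuous measures form a closed ideal of $M(G)$, with quotient the $\ell^1$-algebra of the underlying discrete group [HR, §19]. So openness for $M(G)$ forces $G$ to be finite and abelian. For such $G$ we have $M(G)=\ell^1(G)$. ∎

## 6. Contracted subgroups and Theorem C

Call a subgroup $U\le G$, not necessarily closed, *contracted* if there is $g\in G$ with $g^nug^{-n}\to e$ for every $u\in U$.

**Proposition 6.1.** *Let $G$ be a locally compact group. Suppose there are abelian contracted subgroups $U_1,\dots,U_r$ such that the set $U_1\cdots U_r$ is dense in $G$. Then $L^1(G)$ has open multiplication.*

By Gaussian elimination, this applies to $\mathrm{SL}_n(k)$ for every local field $k$ and $n\ge2$.

*Proof.* Write $A=L^1(G)$, $A_0=\{h\in A:\int h=0\}$ and $1=\delta_e$. Let $J_i$ be the linear span of the elements $(\delta_u-1)f$ with $u\in U_i$ and $f\in A$.

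**Step 1.** *Every $h\in A_0$ is a limit of sums $h_1+\dots+h_r$ with $h_i\in J_i$ and $\|h_i\|\le2\|h\|$.*

Choose a probability density $p$ with $hp$ close to $h$. Since $\int h=0$,
$$hp=\int h(g)\,(\delta_g-1)p\;dg .$$
Translation is norm continuous. So this integral is a limit of finite sums $\sum c_g(\delta_g-1)p$ with $\sum|c_g|\le\|h\|$ and $g\in U_1\cdots U_r$. Now use the identity
$$\delta_{u_1\cdots u_r}-1=\sum_{i=1}^r(\delta_{u_i}-1)\,\delta_{u_{i+1}\cdots u_r}.$$

**Step 2.** *Given $a,b\in A$, $h\in J_i$ and $\eta>0$, there are $x,y\in A_0$ of norm at most $2\|h\|^{1/2}$ with*
$$\|(a+x)(b+y)-ab-h\|<\eta. \tag{6.1}$$

Assume $h\ne0$, and put $t=\|h\|^{1/2}$. The abelian group $U_i$ has Følner sets. Hence there is a finitely supported probability measure $\omega$ on $U_i$ with $\|\omega h\|$ as small as we wish. Put $\Delta=1-\omega$. We can then choose $\omega$ and a probability density $p$ with $\|p\Delta\Delta h-h\|<\eta/2$.

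Let $g$ contract $U_i$, and set
$$x_n=t\,p\,\Delta\,\delta_{g^{-n}},\qquad y_n=t^{-1}\delta_{g^n}\,\Delta\,h .$$
These lie in $A_0$, have norm at most $2t$, and satisfy $x_ny_n=p\Delta\Delta h$.

The measure $\Delta_n=\delta_{g^n}\Delta\delta_{g^{-n}}$ equals $1$ minus a probability measure whose support tends to $e$. Therefore
$$\|x_nb\|\le t\|\Delta_nb\|\to0,\qquad \|ay_n\|\le t\|a\Delta_n\|\to0 .$$
So (6.1) holds with $x=x_n$ and $y=y_n$ for large $n$.

**Step 3.** *For $a,b\in A$ and $h\in A_0$, we have $ab+h=(a+x)(b+y)$ with $\|x\|,\|y\|\le6r\|h\|^{1/2}$.*

Assume $h\neq0$. Apply Step 1, and then Step 2 successively to $h_1,\dots,h_r$. For any $\eta>0$, this gives (6.1) with $x,y\in A_0$ of norm at most $3r\|h\|^{1/2}$. The remaining error lies in the ideal $A_0$, so we can repeat the procedure. Make the error after $k$ rounds at most $4^{-k}\|h\|$, and sum the corrections.

**Step 4.** Fix $a,b\in A$ and a probability density $p$, and let $h_n\to ab$. Multiplication in $\mathbb C$ is open. So there are scalars $s_n,t_n\to0$ such that $a_n=a+s_np$ and $b_n=b+t_np$ satisfy $\int a_nb_n=\int h_n$. Then $h_n-a_nb_n$ lies in $A_0$ and tends to $0$. By Step 3, $h_n$ is a product of factors tending to $a$ and $b$. This proves openness at $(a,b)$. ∎

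*Proof of Theorem C.* **Necessity.** Suppose $G$ has a non-trivial irreducible unitary representation of finite dimension $d$. If $d\ge2$, then $M_d(\mathbb C)$ is a quotient of $L^1(G)$, and its multiplication is not open ([B]; see also [F]). If $d=1$, then $\mathbb T$ is a quotient of the connected group $G$, and Proposition 4.2 applies.

**Sufficiency.** Suppose there is no such representation. We verify the hypothesis of Proposition 6.1, using standard structure theory [Kn]. Let $\mathfrak g=\mathfrak s\oplus\mathfrak r$ be a Levi decomposition. Then $\mathfrak s\cong\mathfrak g/\mathfrak r$ has no compact simple ideal, since $G$ would act on such an ideal orthogonally and non-trivially. The commutator subgroup $G'$ is dense, since $G$ has no non-trivial character.

Put $\mathfrak g'=[\mathfrak g,\mathfrak g]$ and $\mathfrak g''=[\mathfrak g',\mathfrak g']$. The group $G'$ acts trivially on $\mathfrak g'/\mathfrak g''$, so $G$ does too, and $[\mathfrak g,\mathfrak g']\subset\mathfrak g''$. It follows that $G'$, and hence $G$, acts trivially on $\mathfrak g/\mathfrak g''$. Thus $\mathfrak g'=\mathfrak g''$.

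We have $\mathfrak g'=\mathfrak s\oplus\mathfrak n$, where $\mathfrak n=[\mathfrak g,\mathfrak r]$ is a nilpotent ideal. Correspondingly $G'=SN$, with $S$ and $N$ analytic subgroups. Since $\mathfrak g'$ is perfect, $\mathfrak n=[\mathfrak s,\mathfrak n]+[\mathfrak n,\mathfrak n]$. So $[\mathfrak s,\mathfrak n]$ generates $\mathfrak n$.

Call $X\in\mathfrak g$ *contracted* if $[H,X]=-X$ for some $H\in\mathfrak g$. Then $\exp H$ contracts $\exp\mathbb RX$. Call a subset of $G$ *short* if it lies in a finite product of such one-parameter groups. It remains to show that $S$ and $N$ are short.

Let $S=K\exp(\mathfrak a)N_0$ be an Iwasawa decomposition. The algebra $\mathfrak a$ acts $\mathbb R$-diagonalizably on $\mathfrak g$, and it meets every simple ideal of $\mathfrak s$ non-trivially. So every non-trivial irreducible $\mathfrak s$-submodule of $\mathfrak g$ contains a non-zero contracted vector. The set of contracted vectors is $\operatorname{Ad}(S)$-invariant, so each such submodule is spanned by contracted vectors. By complete reducibility, the same holds for $\mathfrak s$ and $[\mathfrak s,\mathfrak n]$.

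*The groups $N$ and $N_0$ are short.* Their Lie algebras are generated by contracted vectors; for $N_0$, take restricted root vectors. So it suffices to show that a connected nilpotent Lie group whose Lie algebra is generated by $X_1,\dots,X_q$ is a finite product of the groups $\exp\mathbb RX_i$, with repetitions allowed. Pass to the universal cover and induct on the nilpotency class $c$. The last non-trivial term of the lower central series is a central vector group spanned by $c$-fold brackets of the $X_i$. The element $\exp(t[X_{i_1},[\dots,X_{i_c}]])$ is the iterated group commutator of $\exp(tX_{i_1}),\exp X_{i_2},\dots,\exp X_{i_c}$. So this term lies in a finite product of the required form, and the induction hypothesis applies to the quotient.

*The group $K$ is short.* A basis of $\mathfrak s$ consisting of contracted vectors gives a short neighbourhood of the identity in $S$. Since $S$ has finite centre, $K$ is compact. It therefore lies in a finite power of that neighbourhood.

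*The group $\exp\mathfrak a$ is short.* The abelian algebra $\mathfrak a$ is spanned by elements $H$ belonging to standard $\mathfrak{sl}_2$-triples $(H,X,Y)$. Both $X$ and $Y$ are contracted. Put $\xi(s)=\exp(sX)\exp(-s^{-1}Y)\exp(sX)$ for $s>0$. The identity
$$\exp(tH)=\xi(e^t)\,\xi(1)^{-1}$$
holds in $\mathrm{SL}_2(\mathbb R)$. By path lifting it holds in the universal cover, and hence in $S$.

Thus the dense subgroup $G'=SN$ is short, and Proposition 6.1 completes the proof. ∎
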